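\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\bC{\mathbb C}
\newcommand\bG{\mathbb G}
\newcommand\bH{\mathbb H}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cN{\mathcal N}
\newcommand\bi{\mathbf i}
\newcommand\bj{\mathbf j}
\newcommand\bk{\mathbf k}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of topological generation and residual finiteness for quantum reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

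\begin{document}
\maketitle

\begin{abstract}
We show by elementary linear algebra that, for all $N\ge 4$ and $1\le s\le\infty$, the quantum reflection group $H^{s+}_N$ is topologically generated by $S_N$ and the duals of two free products of cyclic groups. The topological generation and residual finiteness theorems of Brannan, Chirvasitu and Freslon follow at once, without induction on $N$ and without the classification of subfactors. So does the inner faithfulness of the flat matrix model of $S_N^+$, now for every $N$.
\end{abstract}

\tableofcontents

\section{Introduction}

A square matrix of Hilbert space projections is a {\it magic unitary} when each of its rows and columns sums to the identity. On a one-dimensional space these are the permutation matrices. The universal magic unitary of size $N$ defines Wang's {\it quantum permutation group} $S_N^+$ \cite{wang}. Starting instead from monomial matrices over the $s$-th roots of unity, one arrives at the {\it quantum reflection groups} $H_N^{s+}$ \cite{bv}, with $H_N^{1+}=S_N^+$.

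For $N\ge4$ the Hopf $*$-algebras $\cA(H_N^{s+})$ are infinite-dimensional, and one would like to know how much of them can be seen in finite matrices. Brannan, Chirvasitu and Freslon \cite{bcf} proved that their finite-dimensional $*$-representations separate points, i.e.\ that the discrete duals $\widehat{H_N^{s+}}$ are {\it residually finite}. Following \cite{chi,bcv}, they did so by means of {\it topological generation}. The purpose of this paper is to give a simpler proof of their main results, in the following form (Corollary \ref{cor.gen} and Theorem \ref{th.rf}).

\begin{theoremN}
Let $1\le s\le\infty$. For $N\ge5$, the quantum subgroups $S_N$ and $H^{s+}_{N-1}$ topologically generate $H_N^{s+}$. For $N\ge 4$, the dual of $H_N^{s+}$ is residually finite.
\end{theoremN}

The first assertion includes the case $N=5$, $s>1$, left open in \cite[Remark 3.13]{bcf}.

The proof in \cite{bcf} is an induction on $N$. For $N\ge6$ the inductive step is short, given the description of the intertwiners by non-crossing partitions and their linear independence. That argument fails at $N=5$. There it is replaced by Banica's theorem that $S_5$ is maximal in $S_5^+$ \cite[Theorem 7.10]{ban-max}, which rests on the classification of subfactors of index $5$ \cite{jms,impps}; see \cite{mcc} for the present state of the maximality problem. Residual finiteness for every $N\ge5$ thus depends on that classification. It also requires the Pauli model of $S_4^+$ \cite{pauli} to start the induction, results on amalgamated free products to reach $s>1$, and the fusion rules to reach $s=\infty$.

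None of these ingredients is needed here. We replace them by a single statement, proved for all $N$ and $s$ at once (Theorem \ref{th.main}).

\begin{theoremN}
For $N\ge4$, $1\le s\le\infty$ and $2\le r\le N-2$, the quantum group $H_N^{s+}$ is topologically generated by $S_N$, $\widehat{\bZ_2*\bZ_r}$ and $\widehat{\bZ_s*\bZ_s}$.
\end{theoremN}

For $r=2$ both group duals lie in $H_4^{s+}$, and free products of cyclic groups are residually finite; this gives the first theorem. The choice $r=N-2$ gives the two remaining principal results of \cite{bcf}, including the values $6\le N\le9$ excluded there (Theorem \ref{th.flat}).

\begin{theoremN}
For every $N$, the universal flat matrix model of $S_N^+$ is inner faithful, and $\cA(S_N^+)$ has an inner faithful finite-dimensional $*$-representation.
\end{theoremN}

The idea of the proof is that $\widehat{\bZ_2*\bZ_r}$ behaves like a maximal torus. It grades the tensor powers of $\bC^N$, and a certain alternating tensor is alone in its degree, like a highest weight vector. A shortest invariant that does not come from non-crossing partitions would produce a non-zero equivariant projection killing this tensor. A norm estimate shows that there is no room for such a projection.

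The closest earlier result is Banica's formula $S_4^+=\langle S_4,\widehat{\bZ_2*\bZ_2}\rangle$ \cite[Proposition 6.4]{ban-tori}. Its proof there uses the classification of the quantum subgroups of $S_4^+$ \cite{bb4}, and a combinatorial route is mentioned without details. Together with \cite{bcf} it implies the case $s=1$, $r=2$ of the second theorem, and \cite[Section 8]{ban-tori} asks for an approach to generation by group duals that is uniform in $N$. Analogues for $O_N^+$ and $U_N^+$ are proved inductively in \cite{chi-tori}.

Several of our tools are borrowed. Passing to a shortest new invariant is the lowest weight method of planar algebras \cite{jones}. In that language the space $W$ below is the range of a Jones--Wenzl type projection, and the bound $c\ge1$ in Lemma \ref{le.proj} is an elementary form of the Pimsner--Popa inequality \cite{pp}. Alternating tensors serve as test vectors for $O_N^+$ in \cite{bc}. No result from these papers is assumed.

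Section \ref{se.prel} sets up the notation. The first two theorems are proved in Section \ref{se.gen}, and the third in Section \ref{se.mod}.

\section{Preliminaries}\label{se.prel}

\subsection{Generalities}

We use only the basic theory of compact quantum groups \cite{wor,dk}. The Hopf $*$-algebra of $\bG$ is denoted by $\cA(\bG)$. Representations of $\bG$ are finite-dimensional and unitary. They are completely reducible, and the matrix coefficients of a complete set of irreducible ones form a basis of $\cA(\bG)$. Quantum subgroups $\bH<\bG$ correspond to quotients of $\cA(\bG)$ by Hopf $*$-ideals.

For a discrete group $\Gamma$, the dual $\widehat\Gamma$ is given by $\cA(\widehat\Gamma)=\bC\Gamma$. A representation of $\widehat\Gamma$ is a $\Gamma$-graded Hilbert space. Degrees multiply in tensor products, and the intertwiners are the degree-preserving maps.

\begin{definition}[\cite{bcv,chi}]
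Quantum subgroups $\bG_k<\bG$ {\it topologically generate} $\bG$, written $\bG=\langle\bG_k\rangle_k$, if
\[
\hom_{\bG}(U,U')=\bigcap_k\hom_{\bG_k}(U,U')
\]
for all representations $U,U'$ of $\bG$. When $\cA(\bG)$ is finitely generated, $\widehat\bG$ is called {\it residually finite} if the finite-dimensional $*$-representations of $\cA(\bG)$ separate its points.
\end{definition}

We recall the proof of the following standard fact.

\begin{lemma}\label{le.ideal}
If $\bG=\langle\bG_k\rangle_k$, then a Hopf $*$-ideal $I\subset\cA(\bG)$ that maps to zero in every $\cA(\bG_k)$ is zero.
\end{lemma}
\begin{proof}
Write $\cA(\bG)/I=\cA(\bH)$. Then $\bG_k<\bH<\bG$ for all $k$, so $\hom_\bH=\hom_\bG$ on representations of $\bG$. The irreducible representations of $\bG$ therefore stay irreducible and inequivalent over $\bH$, and their coefficients stay linearly independent modulo $I$.
\end{proof}

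\subsection{Quantum reflection groups}\label{subse.refl}

Put $[N]=\{1,\dots,N\}$ and $\bZ_\infty=\bZ$. Let $V=\bC^N$, with standard basis $(e_a)$ and matrix units $e_{ab}$.

\begin{definition}[\cite{bv}]
Consider the universal C$^*$-algebra generated by normal elements $u_{ab}$, $a,b\in[N]$, such that $u=(u_{ab})$ and its transpose are unitary, each $p_{ab}=u_{ab}u_{ab}^*$ is a projection, and $u_{ab}^s=p_{ab}$ if $s<\infty$. Then $\cA(H_N^{s+})$ is the $*$-subalgebra generated by the $u_{ab}$, with $\Delta(u_{ab})=\sum_cu_{ac}\otimes u_{cb}$.
\end{definition}

Permutation matrices give $S_N<H_N^{s+}$, and $u\mapsto u\oplus1_{N-M}$ gives $H_M^{s+}<H_N^{s+}$ for $M\le N$.

For $i\in\bZ_s$ let $u_{ab}^{(i)}$ be the $i$-th power of $u_{ab}$, regarded as a unitary in the corner with unit $p_{ab}$. Since $(p_{ab})$ is a magic unitary,
\begin{equation}\label{eq.rel}
u^{(i)}_{ab}u^{(j)}_{ac}=\delta_{bc}\,u^{(i+j)}_{ab},\qquad
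u^{(i)}_{ab}u^{(j)}_{cb}=\delta_{ac}\,u^{(i+j)}_{ab},\qquad
(u^{(i)}_{ab})^*=u^{(-i)}_{ab}.
\end{equation}
Hence $u^{(i)}$ is a unitary representation on $V$, which we call $V_i$. For $\bi\in\bZ_s^n$ put $V_\bi=V_{i_1}\otimes\cdots\otimes V_{i_n}$, with matrix $u^{\bi}$. The coefficients of the $V_\bi$ span $\cA(H_N^{s+})$, so every representation embeds in a direct sum of these.

We view a vector in $V_\bi$ as a function of $n$ variables in $[N]$, and call $i_t$ the {\it label} of the $t$-th variable. By \eqref{eq.rel} and $\sum_ap_{ab}=1$, the maps
\[
V_i\otimes V_j\to V_{i+j},\quad e_a\otimes e_b\mapsto\delta_{ab}e_a,
\qquad\text{and}\qquad
\sigma:V_0\to\bC,\quad e_a\mapsto1,
\]
are intertwiners. So the following operations preserve the fixed vectors of any $\bH<H_N^{s+}$:
\begin{itemize}
\item {\it merging} two neighboring variables, i.e.\ setting them equal and adding their labels, and the adjoint operation of {\it splitting} a variable;
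\item {\it summing} over a variable of label $0$, and the adjoint operation of {\it inserting} a dummy variable of label $0$;
\item {\it rotating}, i.e.\ moving the first variable, with its label, to the last place.
\end{itemize}
For the last one, note that if $f\in V_\bi$ is fixed then so is $\sum_ae_a\otimes f\otimes e_a\in V_{-i_1}\otimes V_\bi\otimes V_{i_1}$; now merge the first two variables and sum over the result.

We also need Frobenius reciprocity. For $\bj,\bk\in\bZ_s^l$, a linear map $T:V_\bj\to V_\bk$ is an $\bH$-intertwiner exactly when its matrix $T(w,v)$ is $\bH$-fixed as a function of
\begin{equation}\label{eq.frob}
w_1,\dots,w_l,v_l,\dots,v_1,\qquad\text{with labels}\qquad k_1,\dots,k_l,-j_l,\dots,-j_1.
\end{equation}
Indeed, both conditions say that $u^\bk\, T\,(u^\bj)^*=T$ over $\bH$.

\subsection{Non-crossing partitions}

A partition $p$ of the variables is {\it non-crossing} if there are no positions $t_1<t_2<t_3<t_4$ with $t_1,t_3$ in one block and $t_2,t_4$ in another. It is {\it admissible} if, in addition, the labels in each block add up to $0$. Let $\delta_p$ be the indicator function of the words that are constant on each block, and let $\cN_\bi\subset V_\bi$ be the span of the $\delta_p$ with $p$ admissible. We often omit the subscript.

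Splitting, inserting and rotating preserve the spaces $\cN$. Every non-empty non-crossing partition has a block that is an interval, so every admissible $\delta_p$ is obtained from $1\in\bC$ by inserting and splitting. Thus $\cN_\bi$ consists of $H_N^{s+}$-fixed vectors. The converse is known \cite{bv}, but we will not use it.

\begin{lemma}\label{le.nc}
Let $p$ be a non-crossing partition of $w_1,\dots,w_l,v_l,\dots,v_1$, other than the identity pairing with blocks $\{w_t,v_t\}$. Then $p$ has a singleton, or joins some $w_t$ to $w_{t+1}$, or joins some $v_t$ to $v_{t+1}$.
\end{lemma}
\begin{proof}
If some block contains two $w$'s or two $v$'s, choose such a pair at minimal distance. Any point between them has its whole block between them, and so is a singleton. If there is no such pair and no singleton, every block consists of one $w$ and one $v$, and the absence of crossings forces the identity pairing.
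\end{proof}

\subsection{Two group duals}\label{subse.duals}

Let $N\ge4$, $2\le r\le N-2$, and let $\omega$ be a primitive $r$-th root of unity. Let $\Lambda=\bZ_2*\bZ_r$, with generators $g$ and $h$. The magic unitary
\begin{equation}\label{eq.lambda}
\frac12\begin{pmatrix}1+g&1-g\\1-g&1+g\end{pmatrix}
\ \oplus\
\Big(\frac1r\sum_{t\in\bZ_r}\omega^{t(a-b)}h^t\Big)_{3\le a,b\le r+2}
\ \oplus\ 1_{N-r-2}
\end{equation}
defines the usual embedding $\widehat\Lambda<S_N^+<H_N^{s+}$ \cite{wang,bichon}. It gives all the $V_i$ the same $\Lambda$-grading. A homogeneous basis consists of $e_1-e_2$ in degree $g$, the vectors $\sum_{a=3}^{r+2}\omega^{ta}e_a$ in degrees $h^t$, and $e_1+e_2,e_{r+3},\dots,e_N$ in degree $1$.

Let $\Theta=\bZ_s*\bZ_s$, with generators $z_3$ and $z_4$, and put $z_a=1$ for $a\ne3,4$. The matrix $\diag(z_1,\dots,z_N)$ defines an embedding $\widehat\Theta<H_N^{s+}$, for which $e_a\in V_i$ has degree $z_a^i$.

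\section{Topological generation and residual finiteness}\label{se.gen}

Throughout this section $N\ge4$, $1\le s\le\infty$ and $2\le r\le N-2$. Our main result is the following.

\begin{theorem}\label{th.main}
We have $H_N^{s+}=\langle S_N,\widehat\Lambda,\widehat\Theta\rangle$.
\end{theorem}

It contains the generation results \cite[Theorems 3.3 and 3.12]{bcf}, which are instances of $M=N-1$ in the next statement.

\begin{corollary}\label{cor.gen}
For $4\le M\le N$ we have $H_N^{s+}=\langle S_N,H_M^{s+}\rangle$.
\end{corollary}
\begin{proof}
For $r=2$, both $\widehat\Lambda$ and $\widehat\Theta$ are contained in $H_4^{s+}<H_M^{s+}$.
\end{proof}

In the proof of the theorem, a vector is called {\it invariant} if it is fixed by each of $S_N$, $\widehat\Lambda$ and $\widehat\Theta$. A {\it morphism} is an intertwiner for all three. Products and adjoints of morphisms are morphisms.

\subsection{Alternating tensors}

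Fix $l\ge1$ and set
\[
x=e_1-e_2,\qquad y=\sum_{a=3}^{r+2}\omega^ae_a,\qquad
m=\underbrace{\cdots\otimes x\otimes y\otimes x}_{l\text{ alternating factors}},\qquad \xi=m\otimes y.
\]
The $\Lambda$-degree of $m$ is the reduced word $\cdots ghg$ of length $l$. There is only one way to write this word as a product of $l$ elements of $\langle g\rangle\cup\langle h\rangle$. Hence $m$ spans a whole homogeneous component of $V^{\otimes l}$, and likewise $\xi$ in $V^{\otimes(l+1)}$. Consequently,
\begin{equation}\label{eq.eigen}
\text{$m$ and $\xi$ are eigenvectors of all operators preserving the $\Lambda$-grading.}
\end{equation}

\begin{lemma}\label{le.eigen}
Let $\bj,\bk\in\bZ_s^l$, and let $T:V_\bj\otimes V_0\to V_\bk\otimes V_i$ be a morphism of the form $\sum_aT_a\otimes e_{aa}$. Then $T\xi=\lambda\xi$ and $T^*\xi=\bar\lambda\xi$ for some $\lambda\in\bC$. If $i\ne0$, then $\lambda=0$.
\end{lemma}
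\begin{proof}
The first claim is \eqref{eq.eigen} applied to $T$ and $T^*$. Comparing last tensor factors, we find that $T$ and $T^*$ multiply $m\otimes e_a$ by $\lambda$ and $\bar\lambda$ for $a=3,4$.

Suppose $\lambda\ne0$. Let $\Omega$ and $\Omega'$ be the sets of $\Theta$-degrees in which $m$ has a non-zero component, in $V_\bj$ and in $V_\bk$ respectively. Since $T$ and $T^*$ preserve $\Theta$-degrees, $\Omega=\Omega'z_a^i$ for $a=3,4$. So the finite non-empty set $\Omega'$ is stable under right multiplication by $z_3^iz_4^{-i}$. This element has infinite order unless $i=0$.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{le.proj}
Let $\bj\in\bZ_s^l$, and let $E=\sum_aE_a\otimes e_{aa}$ be an orthogonal projection on $V_\bj\otimes V_0$ that is a morphism. Put $\Sigma=\sum_aE_a$, and suppose that
\begin{enumerate}
\item[\rm(i)] $E\xi=0$;
\item[\rm(ii)] each $E_a$ vanishes on $V^{\otimes(l-1)}\otimes e_a$;
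\item[\rm(iii)] $\Sigma m=\|\Sigma\|\,m$.
\end{enumerate}
Then $E=0$.
\end{lemma}
\begin{proof}
The $E_a$ are projections, and $\tau E_a=E_{\tau(a)}\tau$ for $\tau\in S_N$ acting diagonally on $V^{\otimes l}$.

We first show that $E_am=0$ for all $a\ge3$. For $a\le r+2$ this is (i). For $a>r+2$ the vector $e_a$ has $\Lambda$-degree $1$, so $E_a$ preserves the $\Lambda$-grading and $E_am\in\{0,m\}$ by \eqref{eq.eigen}. With $\tau=(3\ a)$ we have $E_a\tau m=\tau E_3m=0$. Moreover $\langle\tau m,m\rangle\ne0$, because $\tau x=x$ and $\langle\tau y,y\rangle=r-1$. This rules out $E_am=m$.

Now suppose $E\ne0$, so that $c:=\|\Sigma\|\ge1$. Write $m=\eta\otimes x=\zeta_1-\zeta_2$, where $\zeta_a=\eta\otimes e_a$. By (iii) and (ii),
\[
c\,\|m\|^2=\sum_a\|E_am\|^2=\|E_1\zeta_2\|^2+\|E_2\zeta_1\|^2\le\|\zeta_2\|^2+\|\zeta_1\|^2=\|m\|^2.
\]
Hence $c=1$ and $E_1\zeta_2=\zeta_2$. In particular $E_1+E_3\le1$, so $E_1$ and $E_3$ have orthogonal ranges. For $\tau=(1\ 3)$ these ranges contain $\zeta_2$ and $\tau\zeta_2$ respectively. But
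\[
\langle\tau x,x\rangle=1,\qquad\langle\tau y,y\rangle=r-1,\qquad\tau e_2=e_2,
\]
so $\langle\tau\zeta_2,\zeta_2\rangle\ne0$, a contradiction.
\end{proof}

\subsection{The invariants are non-crossing}

\begin{proposition}\label{pr.inv}
For all $n\ge0$ and $\bi\in\bZ_s^n$, every invariant vector of $V_\bi$ lies in $\cN_\bi$.
\end{proposition}
\begin{proof}
Suppose not, and take a counterexample with $n\ge1$ minimal over all choices of labels. We then have an invariant $f\ne0$ orthogonal to $\cN_\bi$. We will use it to build a projection contradicting Lemma \ref{le.proj}.

\smallskip
{\bf (Step 1: consequences of minimality)} Let $D$ be a merging or summing operation. Then $Df$ is invariant and has $n-1$ variables, so $Df\in\cN$. Hence $D^*Df\in\cN$, and $\|Df\|^2=\langle f,D^*Df\rangle=0$. The same applies to the rotations of $f$. Therefore
\begin{enumerate}
\item[(a)] $f$ vanishes whenever two cyclically neighboring variables are equal;
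\item[(b)] the sum of $f$ over any variable of label $0$ is zero.
\end{enumerate}
If $n=1$, then $f$ is constant by $S_N$-invariance. It vanishes by (b) if its label is $0$, and otherwise because $\widehat\Theta$-invariance gives $f(3)=0$. So $n\ge2$.

\smallskip
{\bf (Step 2: folding $f$ into an operator)} Let $l=\lfloor n/2\rfloor$. After rotating, we may assume that the label $i$ of the $(l+1)$-st variable is non-zero, unless all labels are zero. For $a\in[N]$ define an operator $T_a$ on $V^{\otimes l}$ by the matrix
\[
T_a(w,v)=\begin{cases}
f(w_1,\dots,w_l,a,v_l,\dots,v_1)&\text{if }n=2l+1,\\[2pt]
\delta_{w_1v_1}\,f(w_1,\dots,w_l,a,v_l,\dots,v_2)&\text{if }n=2l,
\end{cases}
\]
and let $T=\sum_aT_a\otimes e_{aa}\ne0$. The matrix of $T$ is obtained from $f$ by splitting the $(l+1)$-st variable into two, labeled $i,0$. For even $n$ one also splits the first variable into two, labeled $0,i_1$, and rotates once. By \eqref{eq.frob}, $T$ is a morphism $V_\bj\otimes V_0\to V_\bk\otimes V_i$, where $k_t$ and $-j_t$ are the labels of $w_t$ and $v_t$.

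Let $W\subset V_\bj$ be the space of functions $\phi(v_1,\dots,v_l)$ such that
\begin{itemize}
\item $\phi(v)=0$ whenever $v_t=v_{t+1}$ for some $t<l$;
\item $\sum_{v_t}\phi(v)=0$ for each $t$ with $j_t=0$, except that this is not required for $t=1$ when $n$ is even.
\end{itemize}
We have $m\in W$, since $x$ and $y$ have disjoint supports and coordinate sum zero. By (a) and (b), the rows of $T_a$ and their complex conjugates lie in $W$, and $T_a(w,v)=0$ when $v_l=a$. In other words,
\begin{equation}\label{eq.kill}
T_a\text{ vanishes on }W^\perp\text{ and on }V^{\otimes(l-1)}\otimes e_a.
\end{equation}

\smallskip
{\bf (Step 3: a projection killing $\xi$)} Take $\lambda$ from Lemma \ref{le.eigen} and put
\[
R=T^*T-\bar\lambda T.
\]
If $\lambda\ne0$, then $i=0$ and hence all labels vanish. In that case $T$ is an endomorphism, and $\Tr T=0$ because $\sum_aT_a=0$ by (b). So, whatever the value of $\lambda$, the operator $R$ is a morphism from $V_\bj\otimes V_0$ to itself, with
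\[
R\xi=0,\qquad\ker T\subset\ker R,\qquad\Tr R=\Tr T^*T>0.
\]
Let $E\ne0$ be the orthogonal projection onto $(\ker R)^\perp$. It is a polynomial in $R^*R$. Hence it is a morphism, and it commutes with every operator that commutes with $T$ and $T^*$. This applies to the diagonal matrices acting on the last tensor factor and, for even $n$, to those acting on the first. In particular $E=\sum_aE_a\otimes e_{aa}$. We have $E\xi=0$, and the $E_a$ inherit \eqref{eq.kill}. Thus conditions (i) and (ii) of Lemma \ref{le.proj} hold.

\smallskip
{\bf (Step 4: the partial trace is scalar on $W$)} The operator
\[
\Sigma=\sum_aE_a=(\id\otimes\sigma)E(\id\otimes\sigma^*)
\]
is a morphism from $V_\bj$ to itself, so its matrix $\Sigma(w,v)$ is an invariant function of $2l$ variables. If $n$ is odd, then $2l<n$, and this matrix is a combination of admissible $\delta_p$ by minimality. If $n$ is even, the matrix vanishes unless $w_1=v_1$. Merging these two cyclic neighbors leaves $n-1$ variables, so the matrix is a combination of admissible $\delta_p$ in which $w_1$ and $v_1$ share a block.

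Let $p$ be one of the partitions that occur, other than the identity pairing. A singleton of $p$ has label $0$, and for even $n$ it is neither $w_1$ nor $v_1$. Lemma \ref{le.nc} and the definition of $W$ therefore give
\[
\sum_{w,v}\overline{\psi(w)}\,\delta_p(w,v)\,\phi(v)=0\qquad\text{for all }\phi,\psi\in W.
\]
So the compression of $\Sigma$ to $W$ is scalar. As $\Sigma$ is positive and vanishes on $W^\perp$, it equals $\|\Sigma\|$ times the projection onto $W$. Since $m\in W$, condition (iii) holds as well. Lemma \ref{le.proj} now gives $E=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
By Proposition \ref{pr.inv}, the invariant vectors of each $V_\bi$ are fixed by $H_N^{s+}$. The same then holds in every representation, since it embeds in a direct sum of the $V_\bi$. Applying this to $U'\otimes\overline U$ shows that every morphism $U\to U'$ is an $H_N^{s+}$-intertwiner.
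\end{proof}

\subsection{Residual finiteness}

We now recover \cite[Theorems 3.6 and 3.11]{bcf}. The passage from generation to residual finiteness is due to Chirvasitu \cite[Corollary 2.16]{chi}, and we include the argument.

\begin{theorem}\label{th.rf}
The discrete quantum group $\widehat{H_N^{s+}}$ is residually finite for all $N\ge4$ and $1\le s\le\infty$.
\end{theorem}
\begin{proof}
Let $I\subset\cA=\cA(H_N^{s+})$ be the common kernel of all finite-dimensional $*$-representations. The counit is such a representation. If $\pi$ and $\pi'$ are two of them, so is $(\pi\otimes\pi')\Delta$. So is the transpose of $\pi\circ S$, because the antipode $S:u_{ab}\mapsto u_{ba}^*$ is a $*$-anti-automorphism. The maps $\pi\otimes\pi'$ separate the points of $\cA/I\otimes\cA/I$, and it follows that $I$ is a Hopf $*$-ideal.

Free products of residually finite groups are residually finite \cite{gru}, so $\Lambda$ and $\Theta$ are. The regular representations of their finite quotients therefore separate the points of $\bC\Lambda$ and $\bC\Theta$. Hence $I$ maps to zero in these two algebras, as it does in the finite-dimensional C$^*$-algebra $\cA(S_N)$. By Theorem \ref{th.main} and Lemma \ref{le.ideal}, $I=0$.
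\end{proof}

As in \cite{bcf}, hyperlinearity and the Kirchberg factorization property follow, since both are implied by residual finiteness \cite{bbcw}.

\section{Inner faithful matrix models}\label{se.mod}

In this section $s=1$. A $*$-homomorphism defined on a Hopf $*$-algebra is {\it inner faithful} if the only Hopf $*$-ideal in its kernel is zero \cite{bb-inner}. The Hopf $*$-algebra is {\it inner unitary} if it has an inner faithful finite-dimensional $*$-representation.

Let $X_N$ be the compact space of $N\times N$ magic unitaries whose entries are rank-one projections in $M_N(\bC)$. Each $P\in X_N$ defines a representation $\pi_P:u_{ab}\mapsto P_{ab}$. Together these form the {\it universal flat matrix model} $\cA(S_N^+)\to C(X_N,M_N(\bC))$, whose inner faithfulness was conjectured by Banica and Nechita \cite{bn}. For $N\le5$ and $N\ge10$ the next result is \cite[Corollary 4.9 and Theorem 4.11]{bcf}.

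\begin{theorem}\label{th.flat}
For every $N$ there are $P,P',P''\in X_N$ such that $\pi_P\oplus\pi_{P'}\oplus\pi_{P''}$ is inner faithful. In particular, the universal flat matrix model is inner faithful and $\cA(S_N^+)$ is inner unitary.
\end{theorem}

We need a faithful two-dimensional representation of $\Lambda=\bZ_2*\bZ_r$. The classical device of a transcendental parameter provides one.

\begin{lemma}\label{le.faithful}
If $\theta$ is real and $\alpha=e^{\sqrt{-1}\,\theta}$ is transcendental, then
\[
\rho(g)=\begin{pmatrix}\cos\theta&\sin\theta\\\sin\theta&-\cos\theta\end{pmatrix},\qquad
\rho(h)=\begin{pmatrix}1&0\\0&\omega\end{pmatrix}
\]
defines a faithful unitary representation of $\Lambda$.
\end{lemma}
\begin{proof}
Clearly $\rho$ is faithful on $\langle h\rangle$. With $\nu=(1,-\sqrt{-1})^{\mathsf T}$ we have
\[
2\rho(g)=\alpha\,\nu\nu^{\mathsf T}+\alpha^{-1}\bar\nu\bar\nu^{\mathsf T},\qquad \nu^{\mathsf T}\rho(h^j)\nu=1-\omega^j.
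\]
Consider a word $h^{j_0}gh^{j_1}\cdots gh^{j_d}$ with $d\ge1$ and $j_1,\dots,j_{d-1}\ne0$ in $\bZ_r$. Its image is a Laurent polynomial in $\alpha$ whose coefficients are matrices with algebraic entries. The coefficient of $\alpha^d$ is
\[
2^{-d}\prod_{t=1}^{d-1}(1-\omega^{j_t})\cdot\rho(h^{j_0})\,\nu\nu^{\mathsf T}\rho(h^{j_d})\ne0,
\]
so the image is not the identity.
\end{proof}

As in \cite[Section 4]{bcf}, the points of $X_N$ will be Latin squares, one of them modified in a corner.

\begin{proof}[Proof of Theorem \ref{th.flat}]
For $\tau\in S_N$ define $P^\tau\in X_N$ by $P^\tau_{ab}=e_{cc}$, where $c\equiv a-\tau(b)+1\pmod N$. On the line $\bC e_1$, the representation $\pi_{P^\tau}$ is evaluation at $\tau$. Let $P'$ and $P''$ be the points attached to two generators of $S_N$, and let $I$ be a Hopf $*$-ideal killed by $\pi_{P'}$ and $\pi_{P''}$. The permutations at which $I$ vanishes form a subgroup, so $I$ maps to zero in $\cA(S_N)$. This settles $N\le3$, where $S_N^+=S_N$ \cite{wang}.

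For $N\ge4$ take $r=N-2$, and let $q:\cA(S_N^+)\to\bC\Lambda$ be given by \eqref{eq.lambda}. The entries of the two blocks in \eqref{eq.lambda} are the spectral projections of $g$ and $h$. So each row and each column of $(\rho q(u_{ab}))$ consists of two complementary rank-one projections on $\bC^2=\bC e_1\oplus\bC e_2$ and $N-2$ zeros. The positions of the zeros form an $(N-2)$-regular bipartite graph. By Hall's marriage theorem, it is a disjoint union of $N-2$ perfect matchings. Fill these with $e_{33},\dots,e_{NN}$ respectively. The result is a point $P\in X_N$ such that $\pi_P$ restricts to $\rho q$ on $\bC^2$.

Suppose that $I$ is also killed by $\pi_P$. Then $q(I)$ is a Hopf ideal in the kernel of $\rho$. By Lemma \ref{le.faithful}, the elements of $\Lambda$ remain distinct in $\bC\Lambda/q(I)$. Distinct group-like elements are linearly independent, so $q(I)=0$. Since $\Theta$ is trivial for $s=1$, Theorem \ref{th.main} and Lemma \ref{le.ideal} give $I=0$.
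\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ban-max} T.~Banica, Homogeneous quantum groups and their easiness level, {\it Kyoto J. Math.} 61 (2021).

\bibitem{ban-tori} T.~Banica, Compact quantum groups generated by their tori, arXiv:1903.03885.

\bibitem{bb4} T.~Banica and J.~Bichon, Quantum groups acting on 4 points, {\it J. Reine Angew. Math.} 626 (2009).

\bibitem{bb-inner} T.~Banica and J.~Bichon, Hopf images and inner faithful representations, {\it Glasg. Math. J.} 52 (2010).

\bibitem{pauli} T.~Banica and B.~Collins, Integration over the Pauli quantum group, {\it J. Geom. Phys.} 58 (2008).

\bibitem{bn} T.~Banica and I.~Nechita, Flat matrix models for quantum permutation groups, {\it Adv. in Appl. Math.} 83 (2017).

\bibitem{bv} T.~Banica and R.~Vergnioux, Fusion rules for quantum reflection groups, {\it J. Noncommut. Geom.} 3 (2009).

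\bibitem{bbcw} A.~Bhattacharya, M.~Brannan, A.~Chirvasitu and S.~Wang, Kirchberg factorization and residual finiteness for discrete quantum groups, arXiv preprint (2017).

\bibitem{bichon} J.~Bichon, Algebraic quantum permutation groups, {\it Asian-Eur. J. Math.} 1 (2008).

\bibitem{bcf} M.~Brannan, A.~Chirvasitu and A.~Freslon, Topological generation and matrix models for quantum reflection groups, {\it Adv. Math.} 363 (2020). References are to the preprint arXiv:1808.08611.

\bibitem{bc} M.~Brannan and B.~Collins, Highly entangled, non-random subspaces of tensor products from quantum groups, {\it Comm. Math. Phys.} 358 (2018).

\bibitem{bcv} M.~Brannan, B.~Collins and R.~Vergnioux, The Connes embedding property for quantum group von Neumann algebras, {\it Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{chi} A.~Chirvasitu, Residually finite quantum group algebras, {\it J. Funct. Anal.} 268 (2015).

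\bibitem{chi-tori} A.~Chirvasitu, Topological generation results for free unitary and orthogonal groups, arXiv:1904.03974.

\bibitem{dk} M.~S.~Dijkhuizen and T.~H.~Koornwinder, CQG algebras: a direct algebraic approach to compact quantum groups, {\it Lett. Math. Phys.} 32 (1994).

\bibitem{gru} K.~W.~Gruenberg, Residual properties of infinite soluble groups, {\it Proc. London Math. Soc.} (3) 7 (1957).

\bibitem{impps} M.~Izumi, S.~Morrison, D.~Penneys, E.~Peters and N.~Snyder, Subfactors of index exactly 5, {\it Bull. Lond. Math. Soc.} 47 (2015).

\bibitem{jones} V.~F.~R.~Jones, The annular structure of subfactors, in {\it Essays on geometry and related topics}, Monogr. Enseign. Math. 38 (2001).

\bibitem{jms} V.~F.~R.~Jones, S.~Morrison and N.~Snyder, The classification of subfactors of index at most 5, {\it Bull. Amer. Math. Soc.} 51 (2014).

\bibitem{mcc} J.~P.~McCarthy, Maximality levels of the classical permutation group in the quantum permutation group, arXiv:2603.21759.

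\bibitem{pp} M.~Pimsner and S.~Popa, Entropy and index for subfactors, {\it Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).

\bibitem{wang} S.~Wang, Quantum symmetry groups of finite spaces, {\it Comm. Math. Phys.} 195 (1998).

\bibitem{wor} S.~L.~Woronowicz, Compact quantum groups, in {\it Sym\'etries quantiques (Les Houches, 1995)}, North-Holland (1998).

\end{thebibliography}

\end{document}
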